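\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\Kcal{\mathcal K}
\newcommand\Rcal{\mathcal R}
\newcommand\Hcal{\mathcal H}
\newcommand\Fcal{\mathcal F}
\newcommand\Ucal{\mathcal U}
\newcommand\ub{\bar u}
\newcommand\uh{\hat u}
\newcommand\dx{\Delta x}
\newcommand\dt{\Delta t}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonconservative systems with large data]
{Nonconservative hyperbolic systems with kinetic relations.
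Global solutions for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem with large bounded data for a class of genuinely nonlinear, nonconservative systems of two equations whose shocks are selected by a kinetic relation. The data may have infinite total variation. The kinetic relation must dissipate relative entropies and satisfy one further inequality, which holds when the dissipation rate is uniformly convex in the shock speed. We prove that the Glimm scheme, as long as it stays in a compact set of states, converges in probability to the set of admissible solutions. All the entropy production of a limit is carried by countably many Lipschitz curves, and almost every jump obeys the kinetic relation, whatever its strength. Global existence follows in invariant regions. For a nonconservative model of gas dynamics and an infinite-dimensional family of kinetic relations, we obtain global solutions for all bounded data away from vacuum.
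\end{abstract}
\maketitle

\section{Introduction}

Multi-phase and turbulent flows are often described by hyperbolic systems
\begin{equation}\label{1.1}
\del_t u+A(u)\,\del_x u=0,\qquad x\in\RR,\quad t>0,
\end{equation}
that have too few conservation laws to determine the motion of their shocks. The missing jump relations have to be prescribed. Dal Maso, LeFloch, and Murat \cite{DLM} use a family of paths for this purpose. Berthon, Coquel, and LeFloch \cite{BCL} use a {\sl kinetic relation}, which gives the entropy dissipated by each shock, and they solve the Riemann problem for nearby states. The initial value problem has been solved by the Glimm scheme \cite{LeFloch,LL} and by vanishing artificial viscosity \cite{BB}, for data of {\sl small total variation}. Outside systems of special structure, whose variation can be bounded directly, we know of no existence theorem for large data.

For two conservation laws, DiPerna \cite{DiPerna} removed the restriction on the variation: a uniform bound on the approximations is enough. Two obstacles prevent one from carrying this over to \eqref{1.1}. First, a jump relation says nothing about a function that is merely bounded. One has to show that the limit has shock curves and produces no entropy elsewhere. Second, jump relations of nonconservative type need not survive a limit. A discontinuity in the limit may come from a thin layer in which many waves keep interacting. Conservation laws ignore the inside of such a layer, whereas a kinetic relation depends on it. LeFloch and Liu \cite{LL} exclude these layers with Glimm's interaction functional. For large data this tool is not available, even for the $p$-system \cite{BCZ}.

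The present paper overcomes both obstacles for a class of systems of two equations. Our main result, Theorem~\ref{main}, states that every bounded sequence of suitably sampled Glimm approximations accumulates at a solution satisfying the prescribed kinetic relation. The key assumption is a convexity property of the kinetic function. It allows us to build a functional that is a supermartingale for the scheme, up to boundary and vanishing terms, and that forces each layer to behave as a single admissible shock. Corollary~\ref{gas} applies the theorem to gas dynamics.

Several ideas come from earlier work on conservation laws. The weighted relative entropy with a shift is due to Vasseur and his collaborators \cite{LV,KV}. Their method needs a strong trace property which, in general, cannot be dropped \cite{Krupa}; we avoid it by minimizing over the shift at the discrete level. The study of entropy production by blow-up goes back to \cite{DOW}, and the use of non-crossing curves to Marconi \cite{Marconi}; see also \cite{AMT2}. For $2\times2$ conservation laws, a Liouville theorem is proved by Ancona, Marconi, and Talamini \cite{AMT}, and its half-plane version and the existence of traces by Talamini \cite{Talamini}. Proposition~\ref{rigid}(a),(b) and Lemma~\ref{trace} are the counterparts of those results, and we include proofs suited to our setting. We also use the interaction functional of Varadhan, as in \cite{GP}, and De Giorgi's iteration, as in \cite{Silvestre}.

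Three limitations should be kept in mind. As in DiPerna's theory, the uniform bound is an assumption, which we verify through invariant regions. We do not prove uniqueness. Finally, the multi-pressure system of \cite{BCL} and its viscous limit are not covered, since its sound speed is not a function of the pressure alone.

Section~\ref{S2} presents the fluid model, and Section~\ref{S3} the general framework and the results. Section~\ref{S4} collects properties of entropy pairs. The jumps of the limit are identified in Section~\ref{S5}, and Section~\ref{S6} shows that they carry all the dissipation.

\section{A nonconservative system in fluid dynamics}\label{S2}

In mass coordinates, consider the equations
\begin{equation}\label{2.1}
\del_t v+\del_x p=0,\qquad \del_t p+c(p)^2\,\del_x v=0
\end{equation}
for the velocity $v$ and the pressure $p>0$. The smooth function $c>0$ is assumed to satisfy
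\begin{equation}\label{2.2}
0<p\,c'(p)/c(p)\le1,
\end{equation}
as it does for isothermal and polytropic gases. We set $g=1/c$ and denote by $h$ a primitive of $g$. The Riemann invariants $w_1=v-h$ and $w_2=v+h$ travel at the speeds $-c$ and $c$.

System \eqref{2.1} governs a mixture with two entropies $S_1,S_2$ and constitutive laws of the type considered in \cite{CD}. The specific volume and the internal energy are
\[
\tau=V(p)+S_1,\qquad e=\int_1^p r\,g(r)^2\,dr+S_2,\qquad V'=-g^2,
\]
so that $de=-p\,d\tau+p\,dS_1+dS_2$. Smooth flows satisfy \eqref{2.1} and $\del_tS_i=0$. Across a shock there are three conservation laws for four unknowns. Consider a shock moving to the left, with $\Delta p=p_+-p_->0$ and $v_+=v_--y$. Conservation of momentum gives the speed $s=-\Delta p/y$. Conservation of mass and energy gives
\begin{equation}\label{2.3}
[S_1]=\int_{p_-}^{p_+}g^2\,dr-\frac{y^2}{\Delta p},\qquad
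[S_2]=\frac{p_-+p_+}2\,\frac{y^2}{\Delta p}-\int_{p_-}^{p_+}r g^2\,dr .
\end{equation}
A kinetic relation $y=y(p_-,p_+)$ thus says how the dissipation is shared between the two entropies. Shocks moving to the right are obtained by reflection. Two particular choices are
\[
y_0=\int_{p_-}^{p_+}g\,dr\ \le\ y_1=\Big(\Delta p\int_{p_-}^{p_+}g^2\,dr\Big)^{1/2}.
\]
The second is the Rankine--Hugoniot relation of the $p$-system. With the first, shock and rarefaction curves coincide.

Let $W(p|\bar p)=\int_{\bar p}^p(r-\bar p)g^2\,dr$. For fixed $p_-$, and for $p\ge p_-$ and $\hat p>p_-$, write $y=y(p_-,p)$, $\hat y=y(p_-,\hat p)$, and
\[
A=\frac{y}{p-p_-},\qquad B=\frac{y-\hat y}{p-\hat p},\qquad
G^2=\frac{2W(p|\hat p)}{(p-\hat p)^2},
\]
these quotients being extended by continuity.

\begin{definition}
The kinetic function $y$ is {\rm stable} if $A$ is a $C^1$ function of $(p_-,p)$, if $y_0\le y\le y_1$, and if
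\begin{equation}\label{2.4}
G^2<B\,(2A-B)\qquad\text{for all }p\ge p_-,\ \hat p>p_-.
\end{equation}
\end{definition}

\begin{lemma}\label{examples}
The functions $y_0$ and $y_1$ are stable. If $y,\tilde y$ are stable, then so is $(1-\kappa(p_-))y+\kappa(p_-)\tilde y$ for every $C^1$ function $\kappa$ with values in $[0,1]$. For a stable function, $[S_1]\ge0$ and $[S_2]\ge c_0\,\Delta p^3$, with $c_0>0$ locally uniform.
\end{lemma}

\begin{proof}
For $y_0$, the numbers $A$ and $B$ are averages of the decreasing function $g$. If $p\ge\hat p$, then $B<A$. Moreover $G\le B$, because $(r-\hat p)g(r)\le\int_{\hat p}^rg$. If $p<\hat p$, then
\[
(\hat p-p)^2(G^2+B^2)=2\int_p^{\hat p}g(r)\Big((\hat p-r)g(r)+\int_p^rg\Big)dr
<2g(p)(\hat p-p)^2B,
\]
and $g(p)\le A$. This proves \eqref{2.4} for $y_0$.

For $y_1$, fix $p$ and regard $\psi=(p-\hat p)^2(2AB-B^2-G^2)$ as a function of $\hat p$. Let $\hat A$ be the value of $A$ at $\hat p$. Using $\int_{\hat p}^pg^2=Ay-\hat A\hat y$, we find
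\[
\psi'=2(A-\hat A)\big(\hat y+(\hat p-p_-)\hat y'\big).
\]
The last factor is positive and $\hat A'<0$. Thus $\psi$ has a strict, nondegenerate minimum $0$ at $\hat p=p$, which is \eqref{2.4}.

By continuity, \eqref{2.4} forces $B>0$ and $2A-B>0$. These two quantities are linear in $y$, and the set $\{a,b>0,\ ab>G^2\}$ is convex. This gives the second statement.

The inequality $[S_1]\ge0$ is just $y\le y_1$. Since $[S_2]$ increases with $y$, it remains to estimate it for $y_0$. By \eqref{2.2}, $rg(r)$ is nondecreasing, so Chebyshev's inequality gives $\int rg^2\le(y_0/\Delta p)\int rg$. Therefore
\[
[S_2]\ge\frac{y_0}{\Delta p}\int_{p_-}^{p_+}\Big(\frac{p_-+p_+}2-r\Big)g\,dr\ge c_0\,\Delta p^3 .\qedhere
\]
\end{proof}

\section{Kinetic relations for bounded solutions}\label{S3}

We now turn to general systems of two equations, written in Riemann coordinates $u=(w_1,w_2)\in\RR^2$:
\begin{equation}\label{3.1}
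\del_tw_i+\lam_i(u)\,\del_xw_i=0,\qquad \lam_1<0<\lam_2,\qquad \del_i\lam_i>0 .
\end{equation}
The speeds are smooth and $\del_i=\del/\del w_i$. An {\sl entropy pair} $X=(\eta,q)$ is a solution of $\del_iq=\lam_i\del_i\eta$, $i=1,2$. We view $X(u)$ as a vector field in the $(t,x)$-plane, so that $\dv X(u)=\del_t\eta(u)+\del_xq(u)$. Its production across a discontinuity $(u_-,u_+,s)$ is
\[
E_X=(q-s\eta)(u_+)-(q-s\eta)(u_-).
\]

The assumptions below are written for the first family. Their mirror images under $x\mapsto-x$, $(w_1,w_2)\mapsto(-w_2,-w_1)$ are imposed on the second one. From now on $c,C$ denote positive constants, which in the assumptions are locally uniform with respect to all parameters.

\smallskip\noindent
{\bf (H1)} {\sl Relative entropies.} There are entropy pairs $X^{\ub}=(\eta(\cdot|\ub),q(\cdot|\ub))$, smooth in $(u,\ub)$, with $q(\ub|\ub)=0$ and $c|u-\ub|^2\le\eta(u|\ub)\le C|u-\ub|^2$. The function $\eta(\cdot|\ub)$ increases along the four coordinate half-lines issuing from $\ub$, and
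\begin{equation}\label{3.2}
q(u|\ub)\ge\lam_1(\ub)\,\eta(u|\ub)\qquad\text{if }w_1\ge\bar w_1 .
\end{equation}

\noindent
{\bf (H2)} {\sl Kinetic relation.} The admissible $1$-shocks are given by locally Lipschitz maps $u_+=\Psi(u_-,\sigma)$ and $s=s(u_-,\sigma)$, where $\sigma=w_1^--w_1^+\ge0$ is the strength. They satisfy
\[
|w_2^+-w_2^-|\le C\sigma^3,\qquad \big|2s-\lam_1(u_-)-\lam_1(u_+)\big|\le C\sigma^2,
\]
and $\lam_1(u_+)<s<\lam_1(u_-)$ for $\sigma>0$. Each Riemann problem has a solution, depending measurably on the data, made of a $1$-wave and a $2$-wave that are rarefactions or admissible shocks.

\smallskip\noindent
{\bf (H3)} {\sl Dissipation.} $E_{X^{\ub}}\le-c\,\sigma^3$ for all admissible shocks and all $\ub$.

\smallskip\noindent
{\bf (H4)} {\sl Stability.} For $\hat\sigma>0$, $\uh=\Psi(u_-,\hat\sigma)$, and all $\sigma\ge0$,
\[
\Fcal(u_-,\sigma):=q\big(\Psi(u_-,\sigma)|\uh\big)-s(u_-,\sigma)\,\eta\big(\Psi(u_-,\sigma)|\uh\big)\le-c\,|\sigma-\hat\sigma|^2 .
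\]

\begin{remark}\rm
Assumption (H4) is a convexity condition. Suppose that the speed is a locally bi-Lipschitz parameter on the shock curve, and let $\Phi(s)=-E_{X^{\uh}}$ be the dissipation rate, that is, the kinetic function of \cite{BCL} up to its sign. Then $\Fcal=q(u_-|\uh)-s\,\eta(u_-|\uh)-\Phi(s)$, and $\Fcal$ vanishes to second order at $\hat\sigma$. Hence (H4) holds if $\Phi$ is locally uniformly convex on $s<\lam_1(u_-)$.
\end{remark}

\begin{definition}\label{defsol}
A bounded function $u$ on $(0,T)\times\RR$ is an {\rm admissible solution} with data $u_0$ if $u(t)\to u_0$ in $L^1_\loc$ as $t\to0$ outside a null set, and if there is a Borel set $J$, contained in countably many Lipschitz graphs $x=\gamma(t)$, such that:
\begin{enumerate}
\item[(i)] at $\Hcal^1$-almost every point of $J$, $u$ has approximate one-sided limits $u_\pm$, and $(u_-,u_+,\gamma')$ is an admissible shock;
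\item[(ii)] $|u_+-u_-|^3\,dt|_J$ is finite on compact subsets of $[0,T)\times\RR$;
\item[(iii)] $\dv X(u)=E_X(u_-,u_+,\gamma')\,dt|_J$ for every smooth entropy pair $X$.
\end{enumerate}
\end{definition}

For piecewise Lipschitz functions, this says that \eqref{3.1} holds away from the jumps and that the kinetic relation holds across them, as in \cite{BCL}.

We use the Glimm scheme \cite{Glimm} with independent samples. Fix a compact set $\Kcal\subset\RR^2$ and mesh sizes with a constant ratio $\dx/\dt>\max_\Kcal|\lam_i|$. At time $t_k=k\dt$, the approximation $u^\Delta$ is constant between the nodes $j\dx$, $j+k$ even. We solve the Riemann problem at each node. At time $t_{k+1}$, on the cell of length $2\dx$ centered at that node, we replace the solution by its value at a uniformly distributed point of the cell. All these points are independent. The initial approximations are deterministic, take values in $\Kcal$, and converge to $u_0$ in $L^1_\loc$. The scheme is stopped at the first step at which a Riemann solution leaves $\Kcal$. Let $\mathcal E_\Delta$ be the event that it is not stopped before time $T$.

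\begin{theorem}[Initial value problem with large data]\label{main}
Assume {\rm(H1)--(H4)}, and let $u_0:\RR\to\Kcal$ be measurable and $0<T\le\infty$. For every neighborhood $\mathcal N$, in $L^1_\loc([0,T)\times\RR)$, of the set of admissible solutions with data $u_0$ and values in $\Kcal$,
\[
\mathbb P\big(\mathcal E_\Delta\cap\{u^\Delta\notin\mathcal N\}\big)\to0\qquad\text{as }\dx\to0 .
\]
Such a solution exists whenever $\limsup\mathbb P(\mathcal E_\Delta)>0$. In particular, if $\Kcal$ is invariant for the Riemann problem, then all measurable data with values in $\Kcal$ have a global admissible solution.
\end{theorem}

\begin{corollary}[Gas dynamics with a kinetic relation]\label{gas}
Consider \eqref{2.1}--\eqref{2.2} with a stable kinetic function, and bounded data $(v_0,p_0)$ with $\inf p_0>0$.
\begin{enumerate}
\item[(a)] Suppose that $h(0+)=-\infty$ and that, for some $p_*>0$, $y=y_0$ whenever $p_+\le p_*$. Then there is a global bounded admissible solution, with pressure bounded away from zero.
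\item[(b)] In general, for each $T$, either there is an admissible solution on $(0,T)$, or the infimum of the pressure in the Glimm approximations up to time $T$ tends to zero in probability.
\end{enumerate}
\end{corollary}

By Lemma~\ref{examples}, part (a) covers all functions $y=y_0+\kappa(p_-)(y_1-y_0)$ with $0\le\kappa\le1$ and $\kappa=0$ near $p=0$. It also covers any stable function once it is modified at arbitrarily low pressures.

\begin{proof}[Proof of Corollary~\ref{gas}]
Assume first that $h(0+)=-\infty$. Since $h(+\infty)=+\infty$ by \eqref{2.2}, the Riemann invariants fill $\RR^2$. Take
\[
\eta(u|\ub)=\tfrac12(v-\bar v)^2+W(p|\bar p),\qquad q(u|\ub)=(v-\bar v)(p-\bar p).
\]
In (H1), only \eqref{3.2} needs a proof. If $p\ge\bar p$ and $w_1\ge\bar w_1$, then $v\ge\bar v$ and $q\ge0$. If $p<\bar p$, then $2W\ge g(\bar p)^2(p-\bar p)^2$, and $q+c(\bar p)\eta$ dominates a square.

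For (H2), observe that $y$ increases with $p_+$ by \eqref{2.4}, that $\sigma=y+y_0$, and that $s=-1/A$. The bounds $y_0\le y\le y_1$ give $y-y_0=O(\Delta p^3)$, $A=g(\frac{p_-+p_+}2)+O(\Delta p^2)$, and $g(p_+)<A<g(p_-)$. Along the two wave curves, $v$ is a strictly monotone function of $p$ with range $\RR$, decreasing on one and increasing on the other. Hence the Riemann problem has a unique solution. Direct computation gives
\[
E_{X^{\ub}}=-|s|\big([S_2]+\bar p\,[S_1]\big),\qquad
\Fcal=\frac{(p-\hat p)^2}{2A}\big(G^2+B^2-2AB\big).
\]
So (H3) follows from Lemma~\ref{examples}, and (H4) from \eqref{2.4}.

The middle state of a Riemann problem satisfies $w_2^m=w_2^l-\phi_l$ and $w_1^m=w_1^r+\phi_r$. Here $\phi=y-y_0\ge0$ for a shock and $\phi=0$ for a rarefaction. Hence $\{w_2\le M,\ w_1\ge-M\}$ is invariant. In case (a), normalize $h(p_*)=0$ and take both states in the square $|w_1|,|w_2|\le M$. If $\phi_l>0$, then $h(p_m)>0$ and $w_2^m>w_1^m\ge-M$. If $\phi_l=0$, then $w_2^m=w_2^l\ge-M$. In the same way $w_1^m\le M$. All these squares are therefore invariant, and (a) follows.

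For (b), suppose that for some small $\delta>0$ the pressure stays above $\delta$ with a probability that does not tend to zero. Modify $pc'/c$ below $\delta/2$, within $(0,1]$, so that it equals $1$ near $p=0$. Using Lemma~\ref{examples}, modify $y$ for $p_-<\delta$ so that it equals $y_0$ for $p_-\le\delta/2$. Theorem~\ref{main} now applies with $\Kcal=\{w_2\le M,\ w_1\ge-M,\ p\ge\delta\}$, where nothing was changed.
\end{proof}

These solutions also solve the full mixture model. Define $S_i$ from its initial value by $\del_tS_i=|s|\,[S_i]\,dt|_J$, with $[S_i]$ as in \eqref{2.3}. This gives a locally integrable function, because $|s|$ is bounded below and (ii) holds. Property (iii) then yields the conservation of mass, momentum, and energy.

\section{Entropy pairs with separated supports}\label{S4}

This section uses only \eqref{3.1}. Fix a closed rectangle $\Rcal$ containing $\Kcal$ in its interior. Unless stated otherwise, entropy pairs are of class $C^3$ on $\Rcal$, with norm $\|X\|$. We work with $w_1$; the statements for $w_2$ are symmetric.

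Entropies solve a linear wave equation whose characteristics are the coordinate lines. An entropy is therefore determined by its values on the two lines through a state $\ub$. If these values are $f(w_1)$ on $\{w_2=\bar w_2\}$ and $0$ on $\{w_1=\bar w_1\}$, Riemann's formula gives the pair $X_f$ with
\begin{equation}\label{4.1}
\eta=\Theta(u)f(w_1)+\int_{\bar w_1}^{w_1}\Gamma(u,\zeta)f(\zeta)\,d\zeta,\qquad
q=\lam_1\eta-\int_{\bar w_1}^{w_1}(\eta\,\del_1\lam_1)(\zeta,w_2)\,d\zeta .
\end{equation}
The functions $\Theta>0$ and $\Gamma$ are smooth, and they depend smoothly on $\bar w_2$ and not on $\bar w_1$; see \cite[Chap.~9]{Serre}.

Fix $\bar w_2$ and take $\bar w_1=\xi$. Let $P_\xi^k$ and $Q_\xi^k$ be the pairs with data $(w_1-\xi)_+^k$ and $(\xi-w_1)_+^k$. They vanish for $w_1\le\xi$ and for $w_1\ge\xi$, respectively. Elsewhere, \eqref{4.1} gives, uniformly as $k\to\infty$,
\begin{equation}\label{4.2}
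\eta=\Theta\,|w_1-\xi|^k\big(1+O(\tfrac1k)\big),\qquad
\frac q\eta=\lam_1-\del_1\lam_1\,\frac{w_1-\xi}{k}\big(1+O(\tfrac1k)\big).
\end{equation}
We call $q/\eta$ the {\sl speed} of the pair, and we always take $k$ large. Then
\begin{equation}\label{4.3}
\det(P_\xi^k,P_\xi^{2k})\ge c\,(w_1-\xi)_+^{3k+1}.
\end{equation}
In particular, for any vector $n\ne0$, the functions $X\cdot n$ separate states.

A pair or a vector field $(\eta,q)$ is {\sl positive} if $|q|\le C\eta$ for some $C$. A {\sl separated couple} consists of two positive pairs, one vanishing on $\{w_i\le\xi\}$ and the other on $\{w_i\ge\xi\}$, for some $i$ and $\xi$.

The following compactness statement is classical \cite{DiPerna,Serre}.

\begin{lemma}\label{compact}
Let $U_j$ take values in $\Kcal$. Suppose that, for a dense set of pairs $X$, $\dv X(U_j)$ is the sum of a locally bounded sequence of measures and a sequence tending to zero in $H^{-1}_\loc$. Then $U_j$ is precompact in $L^1_\loc$.
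\end{lemma}

\begin{proof}
By Murat's lemma and the div-curl lemma, almost every Young measure satisfies $\langle\det(X,Y)\rangle=\det(\langle X\rangle,\langle Y\rangle)$ for all pairs. Suppose that it charges both sides of a line $w_1=\xi$. Then $\langle P_\xi^k\rangle$ and $\langle P_\xi^{2k}\rangle$ are both parallel to $\langle Q^k_\xi\rangle\ne0$, which contradicts \eqref{4.3}.
\end{proof}

Let now $X=(\eta,q)$ be a bounded positive field in the plane, with compact support, whose divergence is a finite measure. Smirnov's theorem \cite{Smirnov} decomposes $X$, without cancellation, into a divergence-free field and a superposition of curves. The first part vanishes, since it is positive and has zero integral. Thus there is a finite measure $\pi$ on Lipschitz graphs $x=\gamma(t)$, defined on nontrivial compact intervals, such that
\[
X=\int(1,\gamma')\,dt|_\gamma\,d\pi(\gamma).
\]
The initial points of the curves have law $(\dv X)^+$, and their end points have law $(\dv X)^-$. For almost every curve, $\eta>0$ and $\gamma'=q/\eta$ at almost every time. We call these the $X$-curves. If $X$ does not have compact support, we first multiply it by a cutoff function equal to $1$ on a large box.

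For two such fields $X$ and $Y=(\tilde\eta,\tilde q)$, the functional $I(t)=\iint_{x<x'}\eta(t,x)\tilde\eta(t,x')$ satisfies
\begin{equation}\label{4.4}
I'=\int\det(X,Y)\,dx+\iint_{x<x'}\big(\dv X(x)\,\tilde\eta(x')+\eta(x)\dv Y(x')\big),
\end{equation}
as one sees after mollification. Since $\|\eta(t)\|_{L^1}$ is at most the total mass $\|\dv X\|$, it follows that
\begin{equation}\label{4.5}
\Big|\iint\det(X,Y)\Big|\le2\,\|\dv X\|\,\|\dv Y\| .
\end{equation}

\begin{lemma}\label{curves}
Let $X,Y$ be as above, with $\eta\tilde\eta=0$ almost everywhere.
\begin{enumerate}
\item[(a)] For almost every couple of an $X$-curve $\gamma$ and a $Y$-curve $\tilde\gamma$, the difference $\gamma-\tilde\gamma$ does not take both signs.
\item[(b)] The measures $(\dv X)^-\wedge(\dv Y)^-$ and $(\dv X)^+\wedge(\dv Y)^+$ are carried by countably many Lipschitz graphs $x=\gamma(t)$.
\end{enumerate}
\end{lemma}

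\begin{proof}
(a) Fix rationals $t_1<t_2$ and $x_1,x_2$. Let $\mathcal C$ be the set of $X$-curves with $\gamma(t_1)<x_1$ and $\gamma(t_2)>x_2$. Let $\tilde{\mathcal C}$ be the set of $Y$-curves satisfying the opposite inequalities. These sets generate bounded fields with disjoint supports, which are divergence-free for $t_1<t<t_2$. By \eqref{4.4}, the corresponding $I$ is constant. But $I(t_1)=\pi(\mathcal C)\tilde\pi(\tilde{\mathcal C})$ and $I(t_2)=0$. Crossings in the other direction are excluded by exchanging $X$ and $Y$.

(b) Fix rationals $t_0,x_0$, and let $L$ bound the slopes. Consider the $X$-curves with $\gamma(t_0)<x_0$, continued after their end with slope $-L$. Consider also the $Y$-curves with $\tilde\gamma(t_0)>x_0$, continued with slope $L$. If either set is null, discard it. Otherwise, (a) shows that $\gamma\le\tilde\gamma$ for $t\ge t_0$, for almost every couple. The essential supremum of these $\gamma$ is a Lipschitz function that lies above almost every $\gamma$ and below almost every $\tilde\gamma$. Discard the exceptional curves, and repeat this for all $t_0,x_0$ and with $X,Y$ exchanged.

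Almost every point for $(\dv X)^-\wedge(\dv Y)^-$ is the end point of a remaining $X$-curve and of a remaining $Y$-curve. Since $\eta\tilde\eta=0$, these two curves differ at some rational time $t_0$. Their common end point therefore lies on one of the separating graphs. The second assertion follows by reversing time.
\end{proof}

We say that a linear form $e$ on entropy pairs is {\sl spread} if, for some $i$ and some $\xi<\xi'$, it is nonzero on a pair supported in $\{w_i\ge\xi'\}$ and on a pair supported in $\{w_i\le\xi\}$. We shall also use the condition
\begin{equation}\label{4.6}
e(X)\,e(Y)\le0\qquad\text{for every separated couple }(X,Y).
\end{equation}

\begin{proposition}\label{rigid}
Let $U:\RR^2\to\Kcal$ be measurable.
\begin{enumerate}
\item[(a)] If $\dv X(U)=0$ for all $X$, then $U$ is constant.
\item[(b)] If $H$ is a half-plane and $\dv(1_HX(U))$ is a constant multiple of $\Hcal^1|_{\del H}$ for each $X$, then $U$ is constant in $H$.
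\item[(c)] Suppose that $\dv X(U)=e(X)\mu$ for all $X$, where $\mu\ge0$ and where $e$ is spread and satisfies \eqref{4.6}. Then $\mu$ is supported in a bi-Lipschitz image of a line.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (a) and (b), suppose that $w_1$ is not constant. Choose $\xi<\xi'$ such that $\{w_1<\xi\}$ and $\{w_1>\xi'\}$ have positive measure (in $H$, for (b)), and set $X'=Y'=0$. In case (c), take $i=1$, and let $\xi,\xi'$ and the pairs $X',Y'$ be those in the definition of a spread form. Choose $\xi<\xi_1<\xi_0<\xi_1'<\xi'$ and put
\begin{gather*}
X=P^{2k}_{\xi_1'}+\theta X',\qquad Y=Q^{2k}_{\xi_1}+\theta Y',\\
Z=\alpha(P^k_{\xi_0}+\theta X')+\beta(Q^k_{\xi_0}+\theta Y')+(\eps,0),
\end{gather*}
with $\theta>0$ small. In (a) and (b) take $\alpha=\beta=1$. In (c), we may choose $\theta$ so that $e$ is nonzero on $X$, on $Y$, and on the two brackets. By \eqref{4.6}, $e(X)e(Y)<0$, and there are $\alpha,\beta>0$ with $e(Z)=0$. For $\eps>0$ small, \eqref{4.2} shows that, where $X\ne0$, its speed exceeds that of $Z$ by a fixed positive amount. Similarly, the speed of $Y$ is below that of $Z$ by a fixed amount.

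The field $Z(U)$ is divergence-free (in $H$, for (b)), and $\eta_Z\ge\eps$. Define $y$ by $dy=\eta_Z\,dx-q_Z\,dt$. The change of variables $(t,x)\mapsto(t,y)$ is bi-Lipschitz. Transport the fields $X(U),Y(U)$ and their divergences to these variables. The $X$-curves then have slopes in $[c,C]$, and the $Y$-curves have slopes in $[-C,-c]$. In (a) and (b) we exhibit sets of curves of positive measure that cross, in contradiction with Lemma~\ref{curves}(a).

(a) The curves neither start nor end. All those meeting a large ball cross each other.

(b) The function $y$ is affine on $\del H$, so the image of $H$ is a half-plane. The normal fluxes on its boundary are constant, and curves start or end only there. After reflections, which may exchange $X$ and $Y$, the half-plane is $\{t>0\}$, or $\{y>bt\}$ with $b\ge0$.

In the first case, all curves start on the boundary, with uniform laws. The $X$-curves starting near $y=-1$ cross the $Y$-curves starting near $y=1$.

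In the second case, the $Y$-curves reach the boundary. Hence they end at a uniform positive rate along it, and they extend indefinitely into the past. Take $X$-curves that are interior during some time interval, and $Y$-curves that end during that interval. When such a $Y$-curve ends, it is to the left of the $X$-curves. Followed backward, an $X$-curve either meets the boundary or goes to $y=-\infty$. In both cases it passes to the left of the $Y$-curve.

(c) Assume that $e(X)>0>e(Y)$, the other case being symmetric. Suppose that two points of the support satisfy $|y_2-y_1|<c(t_2-t_1)$. The $X$-curves starting near $(t_1,y_1)$ never end, and the $Y$-curves ending near $(t_2,y_2)$ have no starting point. The former are to the left of the latter just after $t_1$, and to their right just before $t_2$. This is impossible, so the support lies in a Lipschitz graph over the $y$-axis.
\end{proof}

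In the next two lemmas, a function $U$ with values in $\Kcal$ is said to have {\sl dissipation controlled by $\mu$} if $|\dv X(U)|\le C\|X\|\mu$ for all $X$, and if $\mu(B_r)\le Cr$ locally.

\begin{lemma}\label{trace}
Let $U$ have controlled dissipation, and let $\Sigma$ be a Lipschitz graph in any direction. At $\Hcal^1$-almost every $z\in\Sigma$, $U(z+r\,\cdot)$ converges in $L^1_\loc$, as $r\to0$, to a function with constant values $u_\pm$ on the two sides of the tangent line. If $X$ is continuous on $\Rcal$ and $\dv X(U)$ is a measure, then its restriction to $\Sigma$ is $(X(u_+)-X(u_-))\cdot n\,\Hcal^1$.
\end{lemma}

\begin{proof}
A bounded field whose divergence is a measure has bounded weak normal traces on both sides of $\Sigma$. Their difference is the density of the divergence on $\Sigma$; see \cite{CF}. Almost every $z\in\Sigma$ has a tangent, satisfies $\mu(B_r(z)\setminus\Sigma)=o(r)$, and is a Lebesgue point of the traces of a countable dense family of pairs. The rescalings at $z$ are precompact by Lemma~\ref{compact}. By Proposition~\ref{rigid}(b), each limit is constant on either side. The constants $u_\pm$ are unique, since the numbers $X(u_\pm)\cdot n$ are the normal traces at $z$. The same identification of the traces gives the last statement.
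\end{proof}

\begin{lemma}\label{degiorgi}
Let $U_j$ have dissipation controlled by $\mu_j$, with a common constant, and let $U_j$ converge in $L^1(B_2)$ to a constant $\ub$. Suppose that $0<\eps_j:=\mu_j(B_2)\to0$. Then $|\{w_1\ge\xi\}\cap B_1|=o(\eps_j)$ for every $\xi>\bar w_1$. The same holds for $\{w_1\le\xi\}$ if $\xi<\bar w_1$.
\end{lemma}

\begin{proof}
Drop the index $j$. Let $\xi_m=\xi-2^{-m-1}(\xi-\bar w_1)$ and $a_m=|\{w_1>\xi_m\}\cap B_{1+2^{-m}}|$. Apply \eqref{4.5} to $\varphi P^k_{\xi_m}(U)$ and $\varphi P^{2k}_{\xi_m}(U)$, where $\varphi$ is a cutoff between two consecutive balls. With \eqref{4.3}, this gives
\[
a_{m+1}\le C^{m+1}(a_m+\eps)^2 .
\]
As long as $a_m>\eps$, the numbers $b_m=4C^{m+2}a_m$ satisfy $b_{m+1}\le b_m^2$, and $b_0\le1/2$ for large $j$. Hence $a_m\le\eps$ for some $m\le C+C\log\log(1/\eps)$. Then $a_{m+1}\le4C^{m+1}\eps^2=o(\eps)$. The second statement is proved with the pairs $Q$.
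\end{proof}

\section{Limits of the random choice scheme}\label{S5}

Let $\dx_n\to0$, and let $\mathcal E_n'\subset\mathcal E_{\Delta_n}$ be events whose probabilities are bounded below. The estimates of this section involve countably many sequences of nonnegative random variables, whose expectations either are bounded or tend to zero. Markov's inequality, applied to a weighted sum of them, provides a realization $u^n$ in $\mathcal E_n'$ along which each sequence is bounded or tends to zero, accordingly. To prove Theorem~\ref{main}, it is enough to show that a subsequence of $u^n$ converges to an admissible solution. All sums over time steps are truncated at the stopping time of the scheme.

By (H2), every admissible shock with states in $\Kcal$ satisfies
\begin{equation}\label{5.1}
|E_X|\le C\|X\|\,\sigma^3 .
\end{equation}
Indeed, for a $1$-shock, $-E_X$ is the integral of $(\lam_1-s)\del_1\eta$ over $w_1^+<w_1<w_1^-$, up to $O(\sigma^3)$. The factor $\lam_1-s$ is $O(\sigma)$ and has mean $O(\sigma^2)$.

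\begin{proposition}\label{limit}
A subsequence of $u^n$ converges in $L^1_\loc$ to a function $u$ that attains the data $u_0$. There is a measure $\nu\ge0$, locally finite on $[0,T)\times\RR$, with the following property. For every pair $X$ and every $M\in\RR$,
\begin{equation}\label{5.2}
E_X\le M\sigma^3\ \text{ for all admissible shocks in }\Kcal
\quad\Longrightarrow\quad\dv X(u)\le M\nu\ \text{ for }t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu_n$ be the measure $\sigma^3dt$ on the shocks of $u^n$. For $t>0$, $\dv X(u^n)$ is the sum of the measure $E_X\,dt$ on the shocks and of the sampling error
\[
R_X=\sum_{j,k}\delta(t-t_k)\,r_{jk}(x).
\]
Here $r_{jk}$ is the jump of $\eta(u^n)$ at time $t_k$ on the $j$th cell. It is bounded by $Co_{jk}$, where $o_{jk}$ is the oscillation of the Riemann solution in that cell. Let $m_{jk}$ be the mean of $r_{jk}$ over the cell. Given the past, the $m_{jk}$ are independent and have expectation zero. In what follows, sums run over the cells meeting a fixed compact set $D$.

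Test the balance for $X^{\ub}$ with a smooth nonnegative function. The terms $m_{jk}$ have expectation zero, and the terms $r_{jk}-m_{jk}$ contribute at most $C\sum\dx^2\le C$. By (H3),
\[
\EE\,\nu_n(D)\le C .
\]
At each time, the increments of $w_i$ over an interval have a bounded sum. The total strength of the rarefactions is therefore at most $C+C\sum\sigma$, where the sum is over the shocks. H\"older's inequality then gives
\begin{equation}\label{5.3}
\EE\sum_{j,k}\dx^2\,o_{jk}\le C\dx^{1/3}.
\end{equation}
By the trace and Poincar\'e inequalities on the mesh rectangles, the part of $R_X$ made of the $r_{jk}-m_{jk}$ has squared $H^{-1}$ norm at most $C\sum\dx^2o_{jk}^2$. The length measure on a cell has squared $H^{-1}$ norm $O(\dx^2|\log\dx|)$, and the $m_{jk}$ are orthogonal. Altogether,
\[
\EE\,\|R_X\|^2_{H^{-1}}\le C\dx^{1/3}|\log\dx|\to0 .
\]
We apply these bounds to a countable dense family of pairs and to an exhausting sequence of sets $D$. Lemma~\ref{compact} gives the limit $u$, and we let $\nu$ be a weak limit of $\nu_n$. Property \eqref{5.2} follows, by density and \eqref{5.1}.

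Test functions that do not vanish at $t=0$ yield, for $\psi\ge0$ and every $\ub$,
\[
\operatorname*{ess\,limsup}_{t\to0}\int\psi\,\eta(u(t)|\ub)\,dx\le\int\psi\,\eta(u_0|\ub)\,dx .
\]
Sum this over a partition of unity $\psi_l$, with states $\ub_l$ that make $\sum\int\psi_l|u_0-\ub_l|^2$ small. By (H1), $u(t)\to u_0$ in $L^2_\loc$.
\end{proof}

In particular, $\dv X^{\ub}(u)\le-c\nu$ for $\ub\in\Rcal$. Testing this with a cutoff gives $\nu(B_r)\le Cr$ locally in $t>0$. Thus $u$ has dissipation controlled by $\nu$.

Let $\Ucal$ be the set of all $L^1_\loc(\RR^2)$ limits of $u(z_j+r_j\,\cdot)$, where $r_j\to0$ and $z_j$ stays in a compact subset of $(0,T)\times\RR$. Each element of $\Ucal$ satisfies \eqref{5.2}, with a limit of the rescaled measures in place of $\nu$. By a diagonal argument, its own blow-up limits belong to $\Ucal$. The central step of the paper is the following.

\begin{proposition}[Persistence of the kinetic relation]\label{jumps}
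If an element of $\Ucal$ takes two distinct constant values on the two sides of a line, then it is an admissible shock.
\end{proposition}

Given $\ub\in\RR^2$, $\hat\sigma>0$, $a>0$, and $|\eps|\le1$, we set $\uh=\Psi(\ub,\hat\sigma)$, $\hat s=s(\ub,\hat\sigma)$, and
\[
(\eta_L,q_L)=a\,X^{\ub},\qquad(\eta_R,q_R)=X^{\uh}+(\eps,0).
\]
Both pairs are dissipated by all admissible shocks. The constant $\eps$ will serve to identify the speed.

\begin{lemma}\label{local}
For $(\ub,\hat\sigma)$ in a compact subset of $\RR^2\times(0,\infty)$ and $a$ large, the following holds. If $u_l$ and $u_r=\Psi(u_l,\sigma)$ lie in $\Kcal$, if $s=s(u_l,\sigma)$, and if $\eta_L(u_l)\le\eta_R(u_l)$, then
\[
(q_R-s\eta_R)(u_r)-(q_L-s\eta_L)(u_l)\le\rho:=-\eps\hat s+C\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $\delta=|u_l-\ub|$, so that $a\delta^2\le C$. The left-hand side equals $F-aG-\eps s$, where $F=(q-s\eta)(u_r|\uh)$ and $G=(q-s\eta)(u_l|\ub)$. The function $(u,s)\mapsto(q-s\eta)(u|\uh)$ has gradient $O(|u-\uh|)$. Comparing with the shock of strength $\sigma$ issuing from $\ub$, we get from (H4)
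\[
F\le-c|\sigma-\hat\sigma|^2+C\delta\big(|\sigma-\hat\sigma|+\delta\big)\le-\tfrac c2|\sigma-\hat\sigma|^2+C\delta^2 .
\]
The function $(q-\lam_1(\ub)\eta)(\cdot|\ub)$ vanishes at $\ub$ together with its gradient. Its Hessian there is $\operatorname{diag}(0,(\lam_2-\lam_1)\del_2^2\eta)\ge0$. Hence
\[
G\ge(\lam_1(\ub)-s)\,\eta(u_l|\ub)-C\delta^3 .
\]
If $\sigma\ge\hat\sigma/2$ and $a$ is large, the strict Lax inequality gives $\lam_1(\ub)-s\ge c$, so that $aG\ge ca\delta^2$. If $\sigma<\hat\sigma/2$, the inequality $s\le\lam_1(u_l)$ gives $aG\ge-Ca\delta^3\ge-C\delta$, which is small compared with $|\sigma-\hat\sigma|^2$. In both cases,
\[
F-aG\le-c\big(|\sigma-\hat\sigma|^2+\delta^2\big).
\]
We conclude with $|s-\hat s|\le C(|\sigma-\hat\sigma|+\delta)$ and Young's inequality.
\end{proof}

Next, fix an interval $I=[x_1,x_2]$ and a smooth compactly supported cutoff $\varphi\ge0$, equal to $1$ near $I$. Define
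\begin{gather*}
\mathcal G(t,y)=\int_{x<y}\varphi\,\eta_L(u)\,dx+\int_{x>y}\varphi\,\eta_R(u)\,dx,\qquad
\mathcal M(t)=\min_{y\in I}\mathcal G(t,y),\\
b(t)=\int_{x<x_1}\varphi'q_L(u)\,dx+\int_{x>x_2}\varphi'q_R(u)\,dx .
\end{gather*}
Let $N(t)=1$ if the minimum is attained at an end point of $I$, and $N(t)=0$ otherwise.

\begin{lemma}\label{super}
For any countable family of the above parameters, the realizations $u^n$ can be chosen so that
\begin{equation}\label{5.4}
\mathcal M'\le\rho+b+CN\qquad\text{in }\mathcal D'(0,T),
\end{equation}
where $C$ does not depend on $I$ or $\varphi$.
\end{lemma}

\begin{proof}
Consider the same quantities for $u^n$, and let $\mathcal M_k$ be the minimum just after the sampling at time $t_k$. Set $N_k=1$ if some minimizer is within $\dx$ of an end point, and $N_k=0$ otherwise. Let $y$ be the leftmost minimizer.

Suppose that $N_k=0$. On $I$, $\mathcal G(t_k,\cdot)$ is piecewise affine with slope $\eta_L-\eta_R$. Hence $y$ is a node, and the state $u_l$ on its left satisfies $\eta_L(u_l)\le\eta_R(u_l)$. Move $y$ with the speed $s$ of the $1$-wave at this node if that wave is a shock, and with $s=\lam_1(u_l)$ otherwise. Lemma~\ref{local} applies along this path, with $\sigma=0$ in the second case. All other shocks dissipate both pairs. Therefore
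\[
\mathcal G(t_{k+1}-,y+s\dt)\le\mathcal M_k+\rho\dt+\int_{t_k}^{t_{k+1}}b\,dt .
\]
Set $y'=y+\dx$ if the sample point of the cell centered at $y$ falls to the left of $y+s\dt$, and $y'=y-\dx$ otherwise. Then $\mathcal M_{k+1}\le\mathcal G(t_{k+1}+,y')$.

The difference $\omega_k=\mathcal G(t_{k+1}+,y')-\mathcal G(t_{k+1}-,y+s\dt)$ is a sum over the cells. By the choice of $y'$, the central cell contributes a term $O(\dx)$ of conditional expectation zero. Any other cell contributes a term $O(\dx\,o_{j,k+1})$ of conditional expectation zero, plus $O(\dx^2o_{j,k+1})$ due to the variation of $\varphi$. The terms of expectation zero are orthogonal.

If $N_k=1$, keep $y$ fixed. The flux through $y$ and the sampling of the cell containing $y$ cost at most $C\dt$. Let $\omega_k$ be the sum over the other cells, which behave as before. In all cases,
\[
\mathcal M_{k+1}-\mathcal M_k\le(\rho+CN_k)\dt+\int_{t_k}^{t_{k+1}}b\,dt+\omega_k .
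\]
For every test function $\chi\ge0$, orthogonality and \eqref{5.3} give $\EE|\sum\chi(t_k)\omega_k|\le C\dx^{1/6}$. We include these sums, for a countable dense set of $\chi$, in the selection of $u^n$.

By \eqref{5.3}, along a subsequence and for almost every $t$, the functions $u^n(t_k+)$ with $t_k\le t<t_{k+1}$ converge to $u(t)$ in $L^1_\loc$. Then $\mathcal G$ converges uniformly on $I$, and $\limsup N_k\le N(t)$. Summation by parts gives \eqref{5.4}.
\end{proof}

We use Lemma~\ref{super} and its mirror image with all rational $\ub,\hat\sigma,a,\eps$, and with all rational translates and dilates of $I=[-1,1]$ and of one cutoff. Inequality \eqref{5.4} is scale invariant, and $N$ is upper semicontinuous under the limits considered. The centers and radii defining an element of $\Ucal$ can be taken rational. Hence \eqref{5.4}, with $I=[-1,1]$, holds for every element of $\Ucal$.

\begin{proof}[Proof of Proposition~\ref{jumps}]
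Since the functions $X\cdot n$ separate states, some pair has nonzero production on the line. By \eqref{5.2} and (H3), every $X^{\ub}$ with $\ub\in\Rcal$ then has strictly negative production. The line cannot be horizontal, as we see by taking for $\ub$ the earlier state. So we have a discontinuity $(u_-,u_+,s)$ with
\begin{equation}\label{5.5}
(q-s\eta)(u_+|\ub)<(q-s\eta)(u_-|\ub),\qquad\ub\in\Rcal .
\end{equation}
We may assume that the line passes through the origin and, by symmetry, that $s\le0$.

Suppose first that $w_1^+\ge w_1^-$. Take $\ub=(\zeta,w_2^-)$, where $\zeta\in[w_1^-,w_1^+]$ makes $\lam_1(\ub)$ as close to $s$ as possible. Either $\ub=u_-$, or $\lam_1\le s$ on the segment from $\ub$ to $u_-$. The right-hand side of \eqref{5.5} is the integral of $(\lam_1-s)\,d\eta$ along this segment, so it is nonpositive by (H1). If $s\le\lam_1(\ub)$, the left-hand side is nonnegative by \eqref{3.2}. If $s>\lam_1(\ub)$, then $\zeta=w_1^+$, and the left-hand side equals $\int(\lam_2-s)\,d\eta\ge0$. In both cases \eqref{5.5} fails.

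Thus $\sigma_*=w_1^--w_1^+>0$. Take rational $(\ub,\hat\sigma)$ close to $(u_-,\sigma_*)$, with $a$ large and $|\eps|$ small. Then $\eta_L<\eta_R$ at $u_-$, and $\eta_L>\eta_R$ at $u_+$. For small $|t|$, the only minimizer of $\mathcal G(t,\cdot)$ is $y=st$. Inequality \eqref{5.4} becomes
\[
(q_R-s\eta_R)(u_+)-(q_L-s\eta_L)(u_-)\le\rho .
\]
Let $(\ub,\hat\sigma)\to(u_-,\sigma_*)$. With $\uh=\Psi(u_-,\sigma_*)$ and $\hat s=s(u_-,\sigma_*)$, we obtain
\[
(q-s\eta)(u_+|\uh)\le\eps(s-\hat s)+C\eps^2 .
\]
The states $u_+$ and $\uh$ have the same first coordinate. The left-hand side therefore equals $\int(\lam_2-s)\,d\eta\ge c\,\eta(u_+|\uh)$. Taking $\eps=0$ gives $u_+=\uh$. Taking small $\eps$ of both signs then gives $s=\hat s$.
\end{proof}

\section{Concentration of the entropy dissipation}\label{S6}

From now on, $\nu$ is restricted to $t>0$. By exhaustion, there is a countable union $J$ of Lipschitz graphs $x=\gamma(t)$ such that $\nu(\Sigma\setminus J)=0$ for every such graph $\Sigma$. Lemma~\ref{trace} and Proposition~\ref{jumps} show that, at almost every point of $J$, either $u_-=u_+$ or the jump is an admissible shock. They also show that $\dv X(u)|_J=E_X\,dt|_J$. By (H3) and \eqref{5.2}, $\sigma^3dt|_J\le C\nu$. After the points without a jump are removed from $J$, Theorem~\ref{main} is a consequence of the following statement.

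\begin{proposition}\label{conc}
The measure $\nu$ is carried by $J$.
\end{proposition}

For $\nu$-almost every $z$, differentiation of measures and separability give a continuous linear form $e=e_z$ such that
\begin{equation}\label{6.1}
\big|\dv X(u)-e(X)\nu\big|(B_r(z))=o\big(\nu(B_r(z))\big)\qquad\text{for all }X,
\end{equation}
and
\begin{equation}\label{6.2}
e(X^{\ub})\le-c\qquad\text{for all }\ub\in\Rcal .
\end{equation}
Apply Lemma~\ref{curves}(b) to a countable dense set of separated couples. It shows that $e_z$ satisfies \eqref{4.6} for $\nu$-almost every $z\notin J$. The proof of Proposition~\ref{conc} rests on two more properties of $e_z$.

\begin{lemma}\label{notspread}
For $\nu$-almost every $z\notin J$, the form $e_z$ is not spread.
\end{lemma}

\begin{proof}
Suppose that $e=e_z$ is spread, and let $\vartheta=\limsup_{r\to0}\nu(B_r(z))/r$, which is finite.

{\sl Case $\vartheta=0$.} For $\nu$-almost every $z$, there are radii $r_j\to0$ along which the ratio $\nu(B_{2r_j}(z))/\nu(B_{r_j/2}(z))$ is bounded. Let $U_j=u(z+r_j\,\cdot)$ and $\eps_j=\nu(B_{2r_j}(z))/r_j$. By Lemma~\ref{compact} and Proposition~\ref{rigid}(a), a subsequence of $U_j$ converges to a constant. One of the two pairs in the definition of a spread form, call it $X$, is supported in a closed half-plane of states that does not contain this constant. Let $\varphi\ge0$ be a test function supported in $B_1$ and equal to $1$ on $B_{1/2}$. Lemma~\ref{degiorgi} gives
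\[
\langle\dv X(U_j),\varphi\rangle=-\iint X(U_j)\cdot\nabla\varphi=o(\eps_j).
\]
By \eqref{6.1} and the choice of $r_j$, this quantity is at least $c|e(X)|\eps_j$ in absolute value. This is a contradiction.

{\sl Case $\vartheta>0$.} Along radii realizing $\vartheta$, we obtain $U\in\Ucal$ and a measure $\mu\ne0$ with $\dv X(U)=e(X)\mu$ and $\mu(B_r)\le Cr$. By Proposition~\ref{rigid}(c), $\mu$ is carried by a rectifiable curve, and it is absolutely continuous with respect to length. Blow up $U$ at a typical point where the density of $\mu$ is positive. Lemma~\ref{trace} yields a two-valued element of $\Ucal$ whose productions are a positive multiple of $e$. By Proposition~\ref{jumps} it is an admissible shock, say of the first family.

Choose $\xi$ with $w_1^+<\xi<w_1^-$. By \eqref{4.2} and the strict Lax inequalities, for large $k$ the speed of $P^k_\xi$ at $u_-$ is larger than $s$, and the speed of $Q_\xi^k$ at $u_+$ is smaller than $s$. Both pairs therefore have negative production. This contradicts \eqref{4.6}.
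\end{proof}

\begin{lemma}\label{kink}
For $\nu$-almost every $z\notin J$, the pairs \eqref{4.1} satisfy
\[
|e_z(X_f)|\le C\|f''\|_{L^1}
\]
for all $\ub\in\Rcal$ and all smooth $f$ with $f(\bar w_1)=f'(\bar w_1)=0$.
\end{lemma}

\begin{proof}
Fix $\bar w_2$ and $\xi$. Let $T_\xi$ be the smooth pair given by \eqref{4.1} with base point $(\xi,\bar w_2)$ and data $w_1-\xi$. It vanishes on the line $w_1=\xi$, where $\del_1\eta=\Theta>0$. Consider the Lipschitz pairs
\[
K_\xi^+=T_\xi\,1_{\{w_1>\xi\}},\qquad K_\xi^-=-T_\xi\,1_{\{w_1<\xi\}} .
\]

We claim that $E_{K^+_\xi}\le C\sigma^3$ for all admissible shocks in $\Kcal$. If the shock does not cross the line, this is \eqref{5.1}. If a $2$-shock crosses it, both states are within $C\sigma^3$ of the line. If a $1$-shock crosses it, let $w_*=(w_1^-+w_1^+)/2$. Then
\begin{align*}
E_{K_\xi^+}&=-\int_\xi^{w_1^-}\big((\lam_1-s)\,\del_1\eta\big)(w,w_2^-)\,dw\\
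&=-(\Theta\,\del_1\lam_1)(\xi,w_2^-)\int_\xi^{w_1^-}(w-w_*)\,dw+O(\sigma^3),
\end{align*}
and the last integral is nonnegative because $\xi\ge w_1^+$. This proves the claim.

Averages of $K^+_\xi$ in $\xi$ against a smooth kernel are smooth pairs, to which \eqref{5.2} applies. In the limit, $\dv K_\xi^+(u)\le C\nu$. Since $K^+_\xi-K^-_\xi=T_\xi$, both $\dv K^\pm_\xi(u)$ are measures, of locally bounded mass uniformly in $\xi$, and their difference is bounded by $C\nu$.

For $M$ large, the Lipschitz pairs $X=K_\xi^++MP^k_\xi$ and $Y=K_\xi^-+MQ^k_\xi$ are positive. They have disjoint supports, and
\[
(\dv X(u))^-\le(\dv X(u))^-\wedge(\dv Y(u))^-+C\nu .
\]
By Lemma~\ref{curves}(b), the first term on the right is carried by countably many Lipschitz graphs. On the part of these graphs outside $J$, $\nu$ vanishes. By Lemma~\ref{trace}, $u$ has no jump there, and $\dv X(u)$ has no mass there either. We conclude that
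\[
|\dv K_\xi^\pm(u)|\le C\nu\qquad\text{outside }J,
\]
uniformly in $\xi$ and $\bar w_2$. By Taylor's formula and the linearity of \eqref{4.1},
\[
X_f=\int_{\xi>\bar w_1}f''(\xi)K_\xi^+\,d\xi+\int_{\xi<\bar w_1}f''(\xi)K_\xi^-\,d\xi .
\]
Hence $|\dv X_f(u)|\le C\|f''\|_{L^1}\,\nu$ outside $J$. Applying this to a countable dense set of $(\ub,f)$ and using the continuity of $e_z$, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conc}]
Suppose that $\nu$ charges the complement of $J$. Choose $z\notin J$ at which \eqref{6.2}, Lemma~\ref{notspread}, Lemma~\ref{kink}, and its analogue for $w_2$ all hold. Since $e=e_z$ is not spread, there is $\ub\in\Rcal$ such that $e$ vanishes on every pair supported in $\{w_i\ge\bar w_i+\delta\}$ or in $\{w_i\le\bar w_i-\delta\}$, for $i=1,2$ and all $\delta>0$.

Let $f$ be the restriction of $\eta(\cdot|\ub)$ to the line $w_2=\bar w_2$. Then $X^{\ub}$ is the sum of $X_f$ and of the analogous pair for $w_2$. Let $\chi$ be a smooth cutoff equal to $1$ on $[-1,1]$, and set $f_\delta=f\,\chi((w_1-\bar w_1)/\delta)$. The pair $X_{f-f_\delta}$ is the sum of two pairs on which $e$ vanishes. Since $f$ vanishes to second order at $\bar w_1$, we have $\|f_\delta''\|_{L^1}\le C\delta$. Lemma~\ref{kink} gives $|e(X_f)|\le C\delta$ for every $\delta>0$, so that $e(X_f)=0$.

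The same argument applies to the second pair. Hence $e(X^{\ub})=0$, which contradicts \eqref{6.2}. This completes the proof of Proposition~\ref{conc} and of Theorem~\ref{main}.
\end{proof}

\end{document}
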